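\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{question}[thm]{Question}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\nc}{\newcommand}
\nc{\rnc}{\renewcommand}
\rnc{\P}{\mathbb P}
\nc{\R}{\mathbb R}
\nc{\C}{\mathbb C}
\nc{\Q}{\mathbb Q}
\nc{\Z}{\mathbb Z}
\rnc{\O}{\mathcal O}
\rnc{\L}{\mathcal L}
\nc{\E}{\mathcal E}
\nc{\F}{\mathcal F}
\nc{\RR}{\mathcal R}
\nc{\ov}{\overline}
\nc{\eps}{\epsilon}
\nc{\vol}{\mathrm{vol}}

\title[Eisenstein Series and Rational Curves]{Eisenstein Series and Rational Curves on Elliptic Calabi-Yau Threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We count rational curves of arbitrary base degree on very general Weierstrass Calabi-Yau threefolds over del Pezzo surfaces of degree at least 3. In each base class of positive square, the number of isolated smooth rational curves is the Fourier coefficient of an Eisenstein series, up to a power saving error, and almost all rational curves are embedded with balanced normal bundle. Over the plane and the quadric, the constant term of the series is the local Gromov-Witten invariant of the base class. This gives the leading order of a conjecture of Greer. We also show that the exact form of his conjecture is false.
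\end{abstract}

\maketitle

\section{Introduction}
\noindent
A rational curve on a Calabi-Yau threefold is expected to be rigid. Clemens \cite{clemens} conjectured that a very general quintic contains finitely many smooth rational curves of each degree, all with normal bundle $\O(-1)^{\oplus 2}$. Some caution is needed, since Voisin \cite{voisin} found a one-parameter family of nodal rational curves on the general double octic. Gromov-Witten invariants are defined regardless, but they receive contributions from reducible curves, multiple covers, and moving families. They do not tell us how many smooth curves there are.

We study this question for elliptic fibrations. Let $Y$ be a del Pezzo surface of degree $\geq 3$, and set $L=-K_Y$. General sections $A\in H^0(L^4)$ and $B\in H^0(L^6)$ define a smooth Calabi-Yau threefold
$$\pi: X=\{y^2=x^3+Ax+B\}\to Y.$$
We identify $Y$ with the zero section and write $f$ for the fiber class. Let $\RR(\beta,n)$ be the space of maps $\P^1\to X$ of class $\beta+nf$, modulo reparametrization. Let $r_X(\beta,n)$ be the number of its isolated points which are embeddings. Whenever the class contains finitely many smooth rational curves, this is their number.

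\begin{question}\label{q}
What is $r_X(\beta,n)$?
\end{question}
\noindent
Greer answered Question \ref{q} for curves lying over lines, using the theta correspondence of Kudla and Millson \cite{km}. For threefolds his result reads as follows.

\begin{thm}\cite{greer}\label{greer}
Let $Y\subset \P^3$ be a smooth surface of degree $d\leq 3$, let $\ell$ be the class of a line, and set $k=4-d$. For very general $X$,
$$\sum_{n\geq 1} r_X(\ell,n)q^n=\varphi(q)-\Theta(q),$$
where $\varphi$ is a modular form of weight $6k-2$ for $SL_2(\Z)$, and $\Theta$ is a linear combination of theta series of root lattices of rank $<k$.
\end{thm}
\noindent
He conjectured that the same holds in every base class $e\ell$, with $\varphi$ quasi-modular for $SL_2(\Z)$ and with ranks $<ke$. This is an enumerative counterpart of the conjectures of Huang-Katz-Klemm \cite{hkk} and Oberdieck-Pixton \cite{op} on virtual counts.

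There are two obstacles in higher degree. The elliptic surfaces over the curves in $Y$ degenerate, so the period map is not proper. Also, $X$ has a fixed number of moduli while the degree grows, so one cannot achieve transversality by moving $X$. Our main result overcomes both at leading order. Let $E_w=1+\cdots$ be the Eisenstein series of weight $w$. Its $n$-th coefficient is $(-1)^{w/2}a_w(n)$, where
$$a_w(n)=\frac{(2\pi)^w}{\Gamma(w)\zeta(w)}\,\sigma_{w-1}(n)\asymp n^{w-1}.$$

\begin{thm}\label{main}
Let $X$ be very general, and let $\beta$ be the class of an irreducible rational curve on $Y$ with $\beta^2>0$. Set $k=-K_Y\cdot\beta$ and $w=6k-2$. There are a rational number $c_\beta>0$ and a real number $\delta>0$ such that
$$r_X(\beta,n)=c_\beta\, a_w(n)+O(n^{w-1-\delta}).$$
Moreover, all but $O(n^{w-1-\delta})$ of the connected components of $\RR(\beta,n)$ consist of a single embedded curve with normal bundle $\O(-1)^{\oplus 2}$.
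\end{thm}
\noindent
The second assertion is an asymptotic form of the Clemens conjecture, with no bound on the base degree. To describe the constant, recall the genus $0$ Gromov-Witten invariants of the non-compact threefold $K_Y$:
$$N_\beta=\int_{[\ov M_{0,0}(Y,\beta)]^{vir}} c_{top}(R^1\rho_*g^*K_Y),$$
where $\rho$ is the universal curve and $g$ is the universal map.

\begin{thm}\label{constant}
If $Y$ is $\P^2$ or $\P^1\times\P^1$, then $c_\beta=(-1)^{k-1}N_\beta$. Hence $r_X(\beta,n)$ differs by $O(n^{w-1-\delta})$ from the $n$-th coefficient of $N_\beta E_{6k-2}$.
\end{thm}
\noindent
The rational numbers $3,-\frac{45}{8},\frac{244}{9},\dots$ of local mirror symmetry \cite{ckyz} thus measure, up to sign, densities of smooth curves on a compact threefold. No multiple cover correction is made to them. The exact conjecture, on the other hand, already fails in base degree 2.

\begin{thm}\label{counter}
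Let $Y$ be the quadric and $\ell$ the class of a ruling. For very general $X$, the class $2\ell+nf$ contains finitely many smooth rational curves, and
$$r_X(2\ell,n)=528\,\sigma_9(2n-3)+O(1).$$
The generating series is not the difference of a quasi-modular form for $SL_2(\Z)$ and a combination of theta series of rank $<4$.
\end{thm}

\begin{remark}
We do not prove that every smooth rational curve in Theorem \ref{main} is isolated, and we do not decide the exact conjecture for $Y=\P^2$.
\end{remark}
\noindent
Here is an outline of the proof. A rational curve on $X$ is a section of the elliptic surface $S_g$ obtained by pulling back $X$ along some $g:\P^1\to Y$. As in \cite{greer}, we detect sections by their Hodge classes. The maps $g$ depend on $k-1$ parameters, and $p_g(S_g)=k-1$, so the real classes which are of type $(1,1)$ for some $g$ sweep out a cone of full dimension. We count lattice points of given norm in this cone. Each kind of bad behavior confines the lattice point to a smaller cone. It is therefore enough to prove transversality for a general \emph{real} class, and this is linear algebra.

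Over a relatively compact part of the base, the equidistribution of Noether-Lefschetz points is due to Tayou and Tholozan \cite{tt}, who also use o-minimality to discard non-transverse points. They raised the problem of counting over the whole base, which we need here. For variations of K3 type over a curve this was done by Tayou \cite{tayou}, and exact modularity results in that setting were obtained by Greer \cite{greer2} and Garc\'ia \cite{garcia}. Our estimate at infinity rests on the theorem of Bakker, Klingler and Tsimerman \cite{bkt} on Siegel sets.

Section \ref{elliptic} sets up the families of elliptic surfaces. Section \ref{nl} proves the two transversality statements. Section \ref{siegel} counts Hodge classes on a non-compact base, and Section \ref{hodge} computes the Chern number which appears in the answer. Theorems \ref{main} and \ref{constant} are proved in Section \ref{count}, and Theorem \ref{counter} in the Appendix.

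\section{Elliptic Fibrations}\label{elliptic}
\noindent
The bundle $L$ is very ample. For general coefficients, the curves $(A)$ and $(B)$ are smooth and transverse. By Bertini's theorem, the discriminant curve $\Delta=4A^3+27B^2$ is singular only at the $24K_Y^2$ cusps $(A)\cap(B)$. It is therefore irreducible, of geometric genus $1+42K_Y^2$, and contains no rational curve.

Any non-constant map $g:\P^1\to Y$ thus gives a Weierstrass surface $S_g\to\P^1$ with smooth generic fiber. We write $\L=g^*L$ and $k=\deg \L$.

\begin{defn}
The defect of $g$ at $t\in\P^1$ is the largest integer $\kappa_t$ such that $g^*A$ and $g^*B$ vanish at $t$ to orders at least $4\kappa_t$ and $6\kappa_t$. The total defect is $\kappa=\sum\kappa_t$.
\end{defn}
\noindent
If $\kappa_t>0$, then $A$ and $B$ are local coordinates at $g(t)$. The multiplicity $m_t$ of $g$ at $t$ therefore satisfies
\begin{equation}\label{mult}
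m_t\geq 4\kappa_t.
\end{equation}
The smooth relatively minimal model $\widetilde S_g$ has fundamental line bundle $\L(-\sum\kappa_t t)$, of degree $k'=k-\kappa$. Let $o$ be its zero section. If $k'\geq1$, then $p_g(\widetilde S_g)=k'-1$, and
$$\Lambda=\langle f,o\rangle^\perp\subset H^2(\widetilde S_g,\Z)$$
is even unimodular of signature $(2k'-2,10k'-2)$; see \cite{mir,greer}. We put $Q(v)=-v^2/2$ on $\Lambda$. The symbols $H^{2,0},H^{1,1},H^{0,2}$ always refer to $\Lambda_\C$.

\begin{lemma}\label{sections}
A nonzero section $\sigma$ of $\widetilde S_g$ is determined by its projection $v\in\Lambda$. The corresponding map to $X$ has class $g_*[\P^1]+nf$, where
$$n=Q(v)+\sum_t\max\left(0,\,\kappa_t-(\sigma\cdot o)_t\right).$$
A nonzero Hodge class $v\in \Lambda$ comes from a section if and only if $o+Q(v)f+v$ is non-negative on every fiber component. This is automatic when $S_g$ is smooth.
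\end{lemma}
\begin{proof}
Sections have square $-k'$, so $\sigma=o+Q(v)f+v$ and $Q(v)=\sigma\cdot o+k'$. The intersection number of the curve with $Y\subset X$ is $n-k$, and it is half the number of poles of the coordinate $x$. Passing from the minimal equation to that of $S_g$ multiplies $x$ by a function vanishing to order $2\kappa_t$ at $t$. This gives the formula for $n$.

For the converse, $D=o+Q(v)f+v$ differs from some section $\sigma$ by a vertical divisor. If $D$ is non-negative on fiber components, it meets one simple component of each fiber. Distinct simple components give distinct elements of the discriminant group of the fiber, so $\sigma$ meets the same ones. Then $D-\sigma\in\Z f$, and $D^2=\sigma^2$ forces $D=\sigma$.
\end{proof}
\noindent
Now fix $\beta$ as in Theorem \ref{main}, and set $p=k-1$. Let $M$ be the space of maps $\P^1\to Y$ of class $\beta$, modulo reparametrization. The critical points of the $j$-invariant are governed by the twisted form
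$$\vartheta=3B\,dA-2A\,dB\in H^0(Y,\Omega_Y^1\otimes L^{10}).$$
Let $Z\subset \P^1$ be the zero divisor of $W=g^*\vartheta$, which has degree $10k-2$.

\begin{lemma}\label{open}
We have $k\geq 3$, and every $g\in M$ has $k'\geq2$. For general $(A,B)$ there is a smooth open set $M^\circ\subset M$ of pure dimension $p$, with complement of dimension $<p$, such that for $g\in M^\circ$:
\begin{enumerate}
\item $g$ is a birational immersion whose branches meet pairwise transversely;
\item the divisors $g^*A$, $g^*\Delta$ and $Z$ are reduced, and $g$ avoids the zeros of $\vartheta$;
\item the preimages of the multiple points lie outside $g^*\Delta$ and $Z$;
\item $H^0(g^*T_Y(-\log A))=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The Hodge index theorem gives $k^2\geq 3\beta^2$, and $k\equiv\beta^2$ mod 2, so $k\geq3$. Composing $g$ with a general pencil in $|L|$ gives a map $\P^1\to\P^1$ of degree $k$. By (\ref{mult}) and Riemann-Hurwitz, $3\kappa\leq 2k-2$, and so $k'\geq 2$.

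Each component of the locus of birational maps has dimension $\geq p$. At a general point its reduced tangent space injects into the sections of $N_g/\mathrm{torsion}$ \cite[Ch.~3B]{hm}. Hence the dimension is $p$, and the general member is an immersion with $N_g=\O(k-2)$. This bundle separates points, so a tangency of two branches cannot persist. This proves (1). Covers of degree $d\geq2$ of birational maps form a locus of dimension $(k/d-1)+(2d-2)$, which is less than $p$ because $k/d\geq 3$.

It remains to check (2)--(4) for a fixed $g$ satisfying (1) and general $(A,B)$. The 2-jets of $A$ and $B$ at a point can be prescribed arbitrarily. Failure of (2) at a given point has codimension $\geq2$ among these jets, and failure of (3) has codimension $\geq 1$.

Condition (4) is open among those $A$ with $g^*A$ reduced. Take $A=s_1s_2s_3s_4$, where $s_1,s_2,s_3\in H^0(L)$ are general and $s_4=s_1+s_2+s_3$. For a section $\dot g$ of $g^*T_Y(-\log A)$, the functions $\dot g(\log (s_i/s_4))$ are regular on $\P^1$, so they are constants $b_i$. Differentiating the linear relation gives $\sum b_i\,g^*s_i=0$. The image of $g$ is not a line, so all $b_i$ vanish. Thus $\dot g$ is killed by the differential of $(s_1:s_2:s_3)$, which is generically invertible along the curve.
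\end{proof}

\section{Noether-Lefschetz Theory}\label{nl}
\noindent
Fix $g\in M^\circ$, so that $S_g$ is smooth with nodal singular fibers. Write $K=K_{\P^1}$. Away from $\Delta$, we may locally write the fibers of $\pi$ as $\C/(\Z+\tau\Z)$, with coordinate $u$, and trivialize $L$ by $du$. By Ramanujan's identities, $\vartheta$ is then a constant multiple of $\Delta\,d\tau$.

A first order deformation $\alpha$ of $(A,B,g)$ changes the pair $(g^*A,g^*B)$ by some $(\delta A,\delta B)$. We set
$$\xi_\alpha=3B\,\delta A-2A\,\delta B\in H^0(\L^{10}),$$
which is the same multiple of $\Delta\,\dot\tau$.

The Hodge structure on $\Lambda$ is described in \cite{zucker,cz}. We have $H^{2,0}=H^0(K\otimes\L)$, and $H^{1,1}$ is the space of sections of the cokernel of $d\tau:\L\to \L^{-1}\otimes K(g^*\Delta)$. That is,
\begin{equation}\label{h11}
H^{1,1}=H^0(K\otimes\L^{-1}|_Z).
\end{equation}
This identification is algebraic in $g$. Up to universal constants, the class of a section $u=u(t)$ is its infinitesimal invariant $du|_Z$, and the derivative of the period map along $\alpha$ sends $\phi\in H^{2,0}$ to $\dot\tau\phi|_Z$.

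\begin{defn}
For $v\in H^{1,1}$, let $\theta_v:T_gM^\circ\to H^{0,2}$ be the derivative of the period map applied to $v$. The pair $(g,v)$ is transverse if $\theta_v$ is an isomorphism.
\end{defn}

\begin{prop}\label{transverse}
For every $g\in M^\circ$, a general real class $v\in H^{1,1}$ is transverse. If $v\in\Lambda$ is transverse, then its section gives an immersed curve in $X$ with normal bundle $\O(-1)^{\oplus 2}$.
\end{prop}
\begin{proof}
At each point of $Z$, the form $\vartheta$ is a nonzero conormal vector. Since $N_g=\O(k-2)$, the map $\alpha\mapsto\xi_\alpha|_Z$ is injective on $T_gM^\circ=H^0(N_g)$. Choose $p$ points of $Z$ at which it is still injective. Evaluation at these points is also an isomorphism on $H^{2,0}=H^0(\O(p-1))$. Let $v$ represent a functional on (\ref{h11}) whose support is this set of points. Then the pairing $(\alpha,\phi)\mapsto\theta_v(\alpha)\cdot\phi$ is perfect. Real classes are Zariski dense in $H^{1,1}$, which proves the first claim.

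A first order deformation of the curve in $X$ projects into $\ker\theta_v=0$, and a section is rigid in $S_g$. So the normal bundle, which has degree $-2$, has no sections.
\end{proof}
\noindent
The curve $g(\P^1)$ usually has nodes, and a section need not separate their branches. We show that failure to do so is a nontrivial algebraic condition on $v$.

\begin{prop}\label{embed}
There is a closed algebraic subset $\mathcal Z$ of the bundle (\ref{h11}) over $M^\circ$, meeting each fiber in a proper subcone, with the following property. If $X$ is very general, and $(g,v)\notin\mathcal Z$ is a transverse pair with $v\in\Lambda$, then the corresponding curve is embedded.
\end{prop}
\begin{proof}
Let $t_1\neq t_2$ have the same image $y\in Y$. Let $U$ be the space of deformations $\alpha=(\dot B,\dot g)$, with $A$ fixed, such that
$$\dot g(t_1)=\dot g(t_2)=0,\qquad \dot B(y)=0.$$
Let $P\subset H^0(K\otimes\L^9)$ be the hyperplane of those $\psi$ for which $(\psi/W)(t_1)=(\psi/W)(t_2)$ in $L^{-1}|_y$. It has dimension $9k-2$ and restricts injectively to $Z$. For $v\in H^{1,1}$ consider the linear map
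$$\mu_v:U\to H^0(K\otimes\L^9|_Z)/P,\qquad \alpha\mapsto \xi_\alpha v,$$
whose target has dimension $k=p+1$. We define $\mathcal Z$ as the set where $\mu_v$ fails to be surjective for some choice of $t_1,t_2$.

\emph{Step 1: $\mu_v$ is surjective for some $v$.} At the points of $g^*A$ we have $\xi_\alpha=3B\,dA(\dot g)$, and these values determine $\dot g$ by Lemma \ref{open}(4). The admissible $\dot g$ form a space of dimension $\geq k-2$. If $\dot g=0$, then $\xi_\alpha=-2A\dot B$, and these sections span a space of dimension $\geq 6$, because $g^*H^0(L^6)$ contains the sixth symmetric power of a pencil. Restriction of $H^0(\L^{10})$ to $Z$ has a kernel of dimension 3. So $\alpha\mapsto\xi_\alpha|_Z$ has rank $\geq k+1$, and we can choose $k+1$ points of $Z$ at which $\xi_\alpha$ takes arbitrary values.

Let $J$ consist of $k$ of these points, and let $v$ have support $J$. Then $\mu_v$ is surjective unless a nonzero element of $P$ vanishes on $Z-J$. Such an element is a multiple of $W/s_J$, where $s_J\in H^0(\L)$ has divisor $J$. It lies in $P$ only if $s_J(t_1)=s_J(t_2)$. Exchanging a point of $J$ for the omitted one multiplies $s_J(t_1)/s_J(t_2)$ by a cross-ratio different from 1. Hence some $J$ works.

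\emph{Step 2: singular curves lie in $\mathcal Z$.} Suppose that $v\in\Lambda$ is transverse, and that its section has the same image in $X$ at $t_1$ and $t_2$. By Proposition \ref{transverse}, the relative space of maps is \'etale over the space of coefficients $(A,B)$ at this curve. The locus where two such branches meet is algebraic, and a very general $X$ avoids the images of its non-dominant components. So the double point persists under every deformation of $X$.

Let $U_v\subset U$ be the subspace along which $v$ remains of type $(1,1)$. It has codimension $\leq p$. For $\alpha=(\dot B,\dot g)\in U_v$, the curve deforms along $\dot B$. Since $\theta_v$ is injective, this deformation projects to $\dot g$ after reparametrization. So the section $u(t)$ deforms along $\alpha$, and we set
$$\psi=\xi_\alpha\,du-\dot u\,W.$$
We claim that $\psi$ is a global section of $K\otimes\L^9$. The total space of the universal Weierstrass cubic over the $(A,B)$-plane is smooth, with regular volume form $dA\wedge dB\wedge dx/2y$ of weight $9$. Its contraction with the Euler field is a constant multiple of $\vartheta\wedge du$. This pulls back along the family of sections to a regular $\L^9$-valued 2-form, and contracting with the direction of deformation gives $\psi$.

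We have $\psi|_Z=\xi_\alpha v$. The branches of $g$ are transverse and $\dot g(t_i)=0$, so the double point stays at $t_1,t_2$ to first order. The fiber over $y$ does not move either. Therefore $\xi_\alpha(t_i)=0$ and $\dot u(t_1)=\dot u(t_2)$, which says that $\psi\in P$. Hence $U_v\subset\ker\mu_v$, and $\mu_v$ has rank $\leq p$.
\end{proof}

\section{Hodge Classes at Infinity}\label{siegel}
\noindent
In this section $S$ is any smooth quasi-projective variety carrying a polarized variation of Hodge structure of weight 2 on an even unimodular lattice $\Lambda$ of signature $(2p,10p+8)$, where $p=h^{2,0}\geq1$. We write
$$b=2w=\mathrm{rank}\,\Lambda,\qquad R=\sqrt n.$$
The Hodge norm at $z$ is $\|\cdot\|_z$, and $|\cdot|$ is the maximum norm in a fixed basis of $\Lambda$. The symbol $\ll$ means inequality up to a constant independent of $n$. Definable sets are taken in the o-minimal structure $\R_{an,\exp}$.

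Choose a normal crossing compactification of $S$, and make the local monodromies unipotent by extracting roots. Then $S$ is covered by the images of finitely many sectors
$$\{z=x+iy\in\C^r:\ 0\leq x_i\leq1,\ y_1\geq\dots\geq y_r\geq1\},\qquad r=\dim S,$$
on which the local system is trivialized. We use the following known results.
\begin{itemize}
\item[(a)] On a sector, the period map is definable, as are algebraic frames of the Hodge bundles. Its image lies in finitely many Siegel sets \cite[Thm.~1.5]{bkt}.
\item[(b)] The period map is Lipschitz for the Poincar\'e metric \cite{schmid}. For fixed $v$ we have $\|v\|_z\ll y_1$. This follows from the norm estimates of \cite[\S5]{cks}, since in weight 2 the centered monodromy weights are at most 2.
\item[(c)] The members of a definable family have a bounded number of connected components. Those of dimension $\leq d$ meet $O(\eps^{-d})$ cubes of an $\eps$-grid in a fixed bounded region, uniformly in the family \cite[Ch.~5]{yc}.
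\item[(d)] Let $Q$ be a nondegenerate integral quadratic form in $N\geq5$ variables, and let $\vol_n=dv/dQ$ be the measure on $\{Q=n\}$. There is $\delta_0>0$ such that the number of integer solutions of $Q=n$ in a box $\square\subset[-P,P]^N$ is
$$\mathfrak S(n)\,\vol_n(\square)+O(P^{N-2-\delta_0}),$$
where the singular series $\mathfrak S(n)$ is bounded. This is the circle method \cite{birch}, whose estimates are uniform in $n$ and in the box.
\end{itemize}
Our lattice is split over every $\Z_\ell$, so its normalized Gauss sums modulo $q$ equal $q^{-w}$. Ramanujan's formula then gives $\mathfrak S(n)=\sigma_{1-w}(n)/\zeta(w)$.

By (a), we can partition $S$ into finitely many connected definable pieces, each lifted to a subset of a sector whose image lies in one Siegel set. We call these lifts \emph{charts}, and we fix one. A vector of $\Lambda_\R$ is \emph{special} if it is of type $(1,1)$ at some point of the chart.

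The Siegel set has the following description. Put $m=2p$ and $i^*=b+1-i$. There is a basis $e_1,\dots,e_b$ of $\Lambda_\Q$ in which the pairs $(e_i,e_{i^*})$ for $i\leq m$ span orthogonal hyperbolic planes. The remaining $l=b-2m\geq16$ \emph{middle} vectors span their orthogonal complement, on which $Q$ is positive definite. For $z$ in the chart,
\begin{equation}\label{shape}
H^{1,1}_{z,\R}=\gamma a\cdot\{h\in\Lambda_\R:\ h_{i^*}=-h_i\text{ for }i\leq m\},\qquad \|\gamma a h\|_z\asymp|h|.
\end{equation}
Here $\gamma$ is lower triangular unipotent with bounded entries, and $ae_i=\lambda_i^{-1}e_i$, where
$$\lambda_1\gg\lambda_2\gg\dots\gg\lambda_b,\qquad \lambda_{i^*}=\lambda_i^{-1},\qquad \lambda_i=1\text{ for middle }i.$$
In particular $\|v\|_z\asymp\max_i\lambda_i|v_i|$. The same description holds, with comparable $\lambda_i$, within any bounded distance of the period point.

\begin{lemma}\label{box}
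Let $j\leq m+1$, and set $\lambda_i'=\lambda_{\min(i,j^*)}$. If $v\in H^{1,1}_{z,\R}$ has $v_i=0$ for $i<j$, then $|v_i|\ll\|v\|_z/\lambda'_i$ for all $i$.
\end{lemma}
\begin{proof}
Write $v=\gamma ah$ as in (\ref{shape}). Since $\gamma$ is triangular, $h_i=0$ for $i<j$, and hence also for $i>j^*$. So $v_i$ is a bounded combination of the numbers $h_c/\lambda_c$ with $c\leq\min(i,j^*)$.
\end{proof}

\begin{lemma}\label{crude}
The special vectors $v\in\Lambda$ with $Q(v)\leq n$ satisfy $|v|\ll n$, and their number is $O(n^w\log^m n)$.
\end{lemma}
\begin{proof}
Choose $z$ where $v$ is of type $(1,1)$, so that $\|v\|_z\ll R$. Take $j$ maximal in Lemma \ref{box}, and put $\mu=\lambda_j$. Either $j=m+1$, or $v_j$ is a nonzero rational number with bounded denominator. In both cases $\mu\ll R$, and so
\begin{equation}\label{size}
|v|\ll R\mu\ll n.
\end{equation}
There are $O(\log^mn)$ choices for $j$ and the dyadic sizes of $\lambda_j,\dots,\lambda_m$. For each choice, $v$ lies in a box with sides $R/\lambda_i'\gg1$ for $i\geq j$, and
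\begin{equation}\label{product}
\prod_{i\geq j}R/\lambda_i'=R^{b-j+1}\mu^{j-1}\ll R^b.\qedhere
\end{equation}
\end{proof}
\noindent
When $\dim S\leq p$, the long vectors among these are rare. The reason is that deep in a cusp the coordinate $x_1$ barely moves the Hodge structure, so one parameter is lost.

\begin{prop}\label{deep}
Suppose that $\dim S\leq p$. For each $\eta>0$ there is $\delta>0$ such that the number of special $v\in\Lambda$ with $Q(v)=n$ and $|v|\geq R^{1+\eta}$ is $O(R^{b-2-\delta})$.
\end{prop}
\begin{proof}
Keep the notation of the last proof. By (\ref{size}) we have $\mu\gg R^\eta$. Let $\eps=R^{-\theta}$, with $0<\theta\leq\eta/2$ sufficiently small. Let $c$ be the least integer with $j-1\leq c\leq m$ such that $\lambda_i\leq\eps R$ for $c<i\leq m$. Fix $j$, $c$, the dyadic sizes of $\lambda_j,\dots,\lambda_m$, and the coordinates $v_1,\dots,v_c$. In view of (\ref{product}), it suffices to show that the number of remaining choices is
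\begin{equation}\label{goal}
\ll\eps^{1/2}R^{-2}\prod_{i>c}R/\lambda'_i.
\end{equation}

For $z'$ in the sector, let $\mathbb A_{z'}$ be the affine space of vectors in $H^{1,1}_{z',\R}$ whose first $c$ coordinates are $v_1,\dots,v_c$. These coordinates are given by pairing with the isotropic space $I=\langle e_{1^*},\dots,e_{c^*}\rangle$. The projection $I\to H^{1,1}_{z',\R}$ scales Hodge norms by exactly $1/\sqrt2$. So every functional on $I$ is represented by a real $(1,1)$ class of comparable norm, and $\dim\mathbb A_{z'}=b-2p-c$.

Let $T_{z'}\subset\mathbb A_{z'}$ be the set where $|Q-n|$ is minimal. It is a sphere or a point. Let $T$ be the union of the $T_{z'}$ over the face $x_1=0$ of the sector. It belongs to a fixed definable family, and
$$\dim T\leq(2p-1)+(b-2p-c-1)=b-c-2.$$

We claim that $v$ is close to $T$. Let $z'$ be obtained from $z$ by setting $x_1=0$. By (b) we have $\lambda_1\ll y_1$, so the two period points are at distance $O(1/\lambda_1)$. Project $v$ to $H^{1,1}_{z',\R}$, and correct its first $c$ coordinates as above. This gives $v'\in\mathbb A_{z'}$ with $\|v-v'\|_z\ll R/\lambda_1$. Hence
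$$|v_i-v'_i|\ll\frac{R}{\lambda_1\lambda_i}\ll\frac{R}{\mu\lambda_i'}.$$
For $i>j^*$, the last step uses $\lambda_1\lambda_i\gg1=\mu\lambda_i'$. Next, $Q(v')=n+O(R^2/\mu)$, so there is $v''\in T_{z'}$ with $\|v'-v''\|_{z'}\ll R/\sqrt\mu$. Lemma \ref{box} applies to $v'-v''$ at $z'$. Altogether,
$$|v_i-v_i''|\ll\eps R/\lambda_i'\qquad(i>c).$$
By (c), applied after rescaling the coordinates, $v$ lies in one of $O(\eps^{-(b-c-2)})$ boxes with sides $\eps R/\lambda_i'$. These sides are $\gg1$ by the choice of $c$.

Once the other coordinates are chosen, the middle coordinates lie on a sphere $Q=n'$. If $n'<\eps R^2$, the whole sphere has $O(\eps^{l/2-1}R^{l-2})$ lattice points by (d), which is enough for (\ref{goal}). Otherwise, (d) shows that it has
$$\ll(\eps R)^{l-1}/\sqrt{n'}+R^{l-2-\delta_0}\ll\eps^{-3/2}R^{-2}(\eps R)^l$$
lattice points in each cube of side $\eps R$, provided that $\theta$ is small. Each box then contributes $\ll \eps^{b-c-3/2}R^{-2}\prod_{i>c}R/\lambda'_i$. Summing over the boxes gives (\ref{goal}).
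\end{proof}

\begin{thm}\label{lattice}
Suppose that $\dim S\leq p$. Let $\nu:\Lambda_\R\to\Z_{\geq0}$ be a bounded definable function, invariant under positive scaling and supported on special vectors. Then for some $\delta>0$,
$$\sum_{v\in\Lambda,\ Q(v)=n}\nu(v)=a_w(n)\int_{\Lambda_\R}\nu(v)e^{-2\pi Q(v)}dv+O(n^{w-1-\delta}).$$
\end{thm}
\begin{proof}
Let $V(t)$ be the integral of $\nu$ against $\vol_1$ over $|v|\leq t$. For $1\leq t\leq 2R^\eta$, cut the region $|v|\leq tR$ into cubes of side about $\eps R$, where $\eps=R^{-\theta}$.

The set where $\nu$ is not locally constant is a cone of dimension $<b$, so it meets $\{Q=1\}$ in dimension $\leq b-2$. Suppose that a cube meets both this cone and $\{Q=n\}$. Rescaling a point of the cone, we see that the cube lies within $O(t^2\eps R)$ of their intersection. By (c) there are $O(t^C\eps^{2-b})$ such cubes, for a constant $C$, and each has $\vol_n\ll\eps^{b-1}R^{b-2}$. Applying (d) to every cube, we obtain
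$$\sum_{Q(v)=n,\ |v|\leq tR}\nu(v)=\mathfrak S(n)R^{b-2}V(t)+O\left(t^C\eps R^{b-2}+(t/\eps)^b(tR)^{b-2-\delta_0}\right).$$
Choose $\theta$ small, and then $\eta$ much smaller. The error is then $O(R^{b-2-\delta})$.

Compare this formula at $t=R^\eta$ and $t=2R^\eta$. Since $\mathfrak S(n)\gg1$, Proposition \ref{deep} shows that $V(2t)-V(t)$ is bounded by a negative power of $t$. Hence $V(\infty)$ is finite, and $V(\infty)-V(t)$ is also bounded by a negative power of $t$. Using Proposition \ref{deep} once more, the full sum is $\mathfrak S(n)n^{w-1}V(\infty)$ up to a power saving. Finally, by homogeneity,
$$\int\nu\, e^{-2\pi Q}\,dv=V(\infty)\int_0^\infty e^{-2\pi s}s^{w-1}ds=\frac{\Gamma(w)}{(2\pi)^w}V(\infty).\qedhere$$
\end{proof}
\noindent
Let $\F$ be the bundle of spaces $H^{2,0}$, and let $c_p(\F)$ be its top Chern form for the Hodge metric. Transverse pairs are defined on $S$ as in Section \ref{nl}.

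\begin{prop}\label{euler}
Suppose that $\dim S=p$. The number of transverse pairs $(s,v)$ with $v$ integral and $Q(v)=n$ is
$$a_w(n)\int_Sc_p(\F)+O(n^{w-1-\delta}).$$
The integral is positive if some real pair is transverse.
\end{prop}
\begin{proof}
Let $\nu(v)$ count the points $z$ of a chart at which $v$ is of type $(1,1)$ and transverse. These points are isolated, so $\nu$ is bounded by (c). Apply Theorem \ref{lattice}, and change variables along the map $(z,v)\mapsto v$ from the bundle of real $(1,1)$ classes.

Let $\theta_v^1,\dots,\theta_v^{2p}$ be the components of $\theta_v$ in an orthonormal frame of the positive $2p$-plane $(H^{2,0}\oplus H^{0,2})_\R$. They are real 1-forms on $S$, and the Jacobian is their wedge product. Its sign is constant because $\theta_v$ is complex linear. So the integral in Theorem \ref{lattice} is the integral over the chart of the non-negative form
$$\pm\int_{H^{1,1}_{z,\R}}\theta_v^1\wedge\dots\wedge\theta_v^{2p}\,e^{-\pi\|v\|^2}dv.$$
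By Wick's formula, this is the Pfaffian of the matrix of averages of $\theta^i_v\wedge\theta^j_v$, up to sign. By the Gauss equation, that matrix is $\pm\frac1{2\pi}$ times the curvature of the bundle of positive planes. The Pfaffian is therefore $\pm c_p(\F)$. The top Chern form of $\F$ is non-negative, which fixes the sign. Now sum over the charts.
\end{proof}

\section{The Hodge Bundle}\label{hodge}
\noindent
We return to the family of surfaces $S_g$, and define
$$c_\beta=\int_{M^\circ}c_p(\F).$$
This is positive by Propositions \ref{transverse} and \ref{euler}. Choose a generically finite cover of $M^\circ$ with a smooth projective compactification $M'$, such that the boundary has normal crossings and the local monodromies are unipotent. The Chern forms of $\F$ represent the Chern classes of its canonical extension $\ov\F$ to $M'$; see \cite[\S5]{cks} and \cite[\S5]{kollar}. In particular $c_\beta$ is rational.

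For the rest of this section, $Y$ is $\P^2$ or $\P^1\times\P^1$. Then $\ov M=\ov M_{0,0}(Y,\beta)$ is a smooth stack of dimension $p$, in which the maps with $a$ nodes have codimension $a$ \cite{fp}. The bundle $\F$ has a second extension
$$\E=\rho_*(\omega_\rho\otimes g^*L)=(R^1\rho_*g^*K_Y)^\vee,\qquad \int_{\ov M}c_p(\E)=(-1)^pN_\beta.$$
The two extensions can differ where the surfaces are very singular. We will show that the difference does not affect the top Chern class.

Let $\mathcal U\subset\ov M$ be the open set of stable maps $g:C\to Y$ with no contracted component, such that $g^*\Delta$ is reduced and avoids the nodes. For any stable map, let $C_1,\dots,C_c$ be the non-contracted components. Extension by zero defines a subspace
$$\E^\circ_g=\bigoplus_{i=1}^c H^0\Big(C_i,\,K_{C_i}\otimes g^*L\big(-\textstyle\sum\kappa_tt\big)\Big)\subset\E_g.$$
It consists of the holomorphic 2-forms on the smooth models of the surfaces over the $C_i$.

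\begin{lemma}\label{rank}
The complement of $\mathcal U$ has a finite stratification such that on each stratum $\Sigma$ the spaces $\E_g^\circ$ form a subbundle of rank $>\dim\Sigma$.
\end{lemma}
\begin{proof}
Stratify so that the dual graph, the degrees, the positive defects $\kappa_t$ and the corresponding multiplicities $m_t$ are constant. Let $c_0$ be the number of contracted components, and let $\kappa$ be the total defect of the others. The rank is at least $k-c-\kappa$. The locus of all maps with the given dual graph is smooth of dimension $k-c-c_0$.

Let $t$ be a point of positive defect, with local coordinate $s$ on its component. Along $\Sigma$ it maps to a fixed point of $Y$ with multiplicity $m_t$. So for a general point of $\Sigma$, any tangent vector to $\Sigma$ is given near $t$ by a field $\dot g$ vanishing to order $\geq m_t-1$.

On the other hand, we can reglue a disc around $t$ using the vector field $s^{-a}\partial_s$, for $1\leq a\leq m_t-2$. The map deforms accordingly, with $\dot g=\pm s^{-a}\partial_sg$ on the disc. This field vanishes at $t$, so the deformation exists even when $t$ is a node. No nonzero combination of these deformations is tangent to $\Sigma$. By (\ref{mult}),
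$$\dim\Sigma\leq k-c-c_0-\sum(m_t-2)\leq k-c-c_0-2\kappa.$$
This proves the lemma unless $c_0=\kappa=0$. In that case, Kleiman's theorem shows that a general translate of $g$ by an automorphism of $Y$ lies in $\mathcal U$. Hence $\dim\Sigma<k-c$.
\end{proof}

\begin{prop}\label{chern}
We have $c_\beta=(-1)^{p}N_\beta$.
\end{prop}
\begin{proof}
Choose a finite surjection $M''\to\ov M$ from a projective variety, and take $M'$ to dominate $M''$. We claim that the identification of $\F$ with $\E$ extends to a morphism $\iota:\ov\F\to\E$ on $M'$. We also claim that $\iota$ is an isomorphism over $\mathcal U$, and that its image contains $\E^\circ$ at every point.

Canonical extensions commute with pull-back, so we may check these claims on discs $D\to M'$ meeting the boundary only at the origin. The total space $\mathcal X\to D$ of the Weierstrass surfaces is Gorenstein, with reduced central fiber, so it is normal. The direct image of $\omega_{\mathcal X/D}$ is $\E$. After a base change there is a semistable model $\mathcal X'\to\mathcal X$. By \cite{steenbrink}, $\ov\F$ is the direct image of $\omega_{\mathcal X'/D}$, with central fiber $H^0(\mathcal X'_0,\omega)$. The trace map defines $\iota$.

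The space $H^0(\mathcal X'_0,\omega)$ contains the holomorphic 2-forms on each component. Taking the strict transforms of the surfaces over the $C_i$, we find $\E^\circ$ in the image. Over $\mathcal U$, the singularities of $\mathcal X$ have the form $\{xy=t^a\}\times\C$. These are canonical, so $\iota$ is an isomorphism. This proves the claims.

Now take a general linear combination $s$ of finitely many $C^\infty$ sections generating $\E^\vee$ on $M''$. By Lemma \ref{rank} and a dimension count, $s$ is nonzero on $\E^\circ$ at every point outside $\mathcal U$. On $M'$, the sections $s$ of $\E^\vee$ and $\iota^*s$ of $\ov\F^\vee$ therefore vanish only over $\mathcal U$, where $\iota$ identifies them. An Euler class is determined by a neighborhood of the zero set of a section, so the two bundles have the same top Chern class.
\end{proof}

\section{Counting Curves}\label{count}
\noindent
We call a subset of $\RR(\beta,n)$ \emph{negligible} if it is covered by $O(n^{w-1-\delta})$ connected subsets of $\RR(\beta,n)$, for some $\delta>0$ independent of $n$.

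\begin{lemma}\label{strata}
The curves lying over $M-M^\circ$ are negligible.
\end{lemma}
\begin{proof}
By Lemma \ref{open}, we can cover $M-M^\circ$ by finitely many smooth varieties $S$ of dimension $<p$, over which the defects are constant and the surfaces $\widetilde S_g$ form a smooth family with constant fiber types. Fix a chart of $S$. For $v\in\Lambda$, let $S_v$ be the part of the chart where $v$ is of type $(1,1)$. By Lemma \ref{sections}, $v$ comes from a section at all points of $S_v$ or at none.

Suppose first that $\kappa=0$. Then $Q(v)=n$, and each $S_v$ has boundedly many components. The special vectors form a cone of dimension $\leq 2\dim S+b-2p<b$. Theorem \ref{lattice}, applied to its indicator function, gives the result.

Now suppose that $\kappa>0$. The lattice has rank $2w-12\kappa$, and $Q(v)\leq n$. By Lemma \ref{crude} there are $O(n^{w-6\kappa+1})$ choices for $v$, and $|v|\ll n$. However, the class of the curve in $X$ can vary along $S_v$, since it depends on the contact of $\sigma$ with $o$ at the points of positive defect. It suffices to show that the locus in $S_v$ with a given class has $O(|v|^{2\kappa})$ components, for then the total is $O(n^{w-4\kappa+1})$.

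For a smooth fiber $F_t$ of $\widetilde S_g$, the cohomology of the pair $(\widetilde S_g,F_t)$ gives an extension of $\Lambda$ by $H^1(F_t)$. This is an admissible variation of mixed Hodge structure in $(g,t)$. Its weights are adjacent, so it has a canonical real splitting. The point $\sigma(t)\in H^1(F_t,\R/\Z)$ is, up to sign, the difference between the real lift of $v$ and an integral lift.

On each sector the splitting is bounded \cite{bp} and definable \cite{bbkt}. So the two real coordinates of $\sigma(t)$ are $O(|v|)$, and their integer parts take $O(|v|^2)$ values. The Weierstrass function is definable on a fundamental domain \cite{ps}. It follows that the graph of $(g,t)\mapsto x(\sigma(t))$, for $g\in S_v$, is a union of $O(|v|^2)$ members of a fixed definable family.

The order of the pole of $x(\sigma)$ at a given point can be read off from any one of these members which accumulates there. There are at most $\kappa$ points of positive defect. So the locus with given contact orders is a union of $O(|v|^{2\kappa})$ members of a fixed definable family, as required.
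\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{constant}]
By Lemma \ref{sections}, the points of $\RR(\beta,n)$ over $M^\circ$ are the pairs $(g,v)$, where $v\in\Lambda$ is a Hodge class with $Q(v)=n$. Call a real pair $(g,v)$ \emph{bad} if it is not transverse or if it lies in the set $\mathcal Z$ of Proposition \ref{embed}.

On each chart, the image of the bad pairs in $\Lambda_\R$ is a definable cone of measure zero. Indeed, the non-transverse pairs are the critical points of the map $(g,v)\mapsto v$, and the real points of $\mathcal Z$ have dimension $<b$. By Theorem \ref{lattice}, this cone contains $O(n^{w-1-\delta})$ lattice vectors with $Q(v)=n$. Each of them is of type $(1,1)$ on a set with boundedly many components. So the bad pairs are negligible.

By Propositions \ref{transverse} and \ref{embed}, every other pair is an embedded curve with normal bundle $\O(-1)^{\oplus2}$, and so is an isolated point of $\RR(\beta,n)$. By Proposition \ref{euler}, the number of these curves is $c_\beta a_w(n)+O(n^{w-1-\delta})$. Together with Lemma \ref{strata}, this proves Theorem \ref{main}. Theorem \ref{constant} follows from Proposition \ref{chern}, since $w/2\equiv k-1$ mod 2.
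\end{proof}

\begin{ex}
$Y=\P^2$.
\end{ex}
\noindent
Here $X$ is the resolution of a hypersurface of degree 18 in $\P(1,1,1,6,9)$, and $w=18e-2$ in base degree $e$. With the values of $N_e$ from \cite{ckyz}, the leading terms for $e=1,2,3,4$ are
$$3E_{16},\qquad-\frac{45}{8}E_{34},\qquad\frac{244}{9}E_{52},\qquad-\frac{12333}{64}E_{70}.$$
For $e=1$, Greer found $\varphi=\frac{31}{48}E_4^4+\frac{113}{48}E_4E_6^2$, which is indeed $3E_{16}$ plus a cusp form.

\begin{ex}
$Y=\P^1\times\P^1$.
\end{ex}
\noindent
For $\beta=(1,d)$ with $d\geq1$ we have $N_\beta=-(2d+2)$, so the leading term is $-(2d+2)E_{12d+10}$.

\section{Future Directions}
\noindent
We end with two heuristic remarks on the error term for $Y=\P^2$ and $\beta=2\ell$.

The double covers of lines form a family of dimension 4, and the corresponding quadratic twists have $p_g=3$. One therefore expects one-parameter families of singular rational curves, invariant under $y\mapsto -y$, as in Voisin's example. The exceptional set in Theorem \ref{main} should not be empty.

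Also, suppose that a line carries a section $\sigma$ with $Q(v)=h$. Then the unions of two multiples $a\sigma$ and $b\sigma$ give points on the boundary of the moduli space, with $n=h(a^2+b^2)$. The sum of their contributions over all such lines does not appear to be quasi-modular of any level. We expect that an exact formula for $r_X(2\ell,n)$ must contain terms of this kind.

\section*{Appendix: Bisections over the quadric}
\noindent
We prove Theorem \ref{counter}. The curves over $\ell$ and $2\ell$ lie in the fibers of a fibration $X\to\P^1$ by Weierstrass K3 surfaces. The restriction of $(A,B)$ to a ruling is arbitrary, and Picard rank $\geq4$ occurs in codimension 2. So for very general $X$, each fiber has rational double points, and its resolution has N\'eron-Severi lattice
$$\langle f,o\rangle\qquad\text{or}\qquad\langle f,o\rangle\oplus\Z v,\quad Q(v)=h\geq1.$$
The fibers with $h=1$ have a node. Those with $h\geq2$ are smooth, and their sections are $\sigma_a=o+ha^2f+av$ for $a\in\Z$. Let $n_h$ be the number of such fibers. The formula of \cite[\S7]{greer}, which agrees with \cite{kmps}, has $\varphi=-2E_4E_6$ and $\Theta=-266+264\,\theta_{A_1}$. It gives
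$$r_X(\ell,N)=\sum_{h\geq2,\ c\in\Z,\ hc^2=N}n_h=528\,\sigma_9(N)+O(1).$$

A smooth rational curve of class $2\ell+nf$ gives a $(-2)$-curve $C=2o+nf+cv$ on a resolved fiber, and $C^2=-2$ means that
$$hc^2=2n-3.$$
In particular the fiber has rank 3, and $h$ and $c$ are odd. If $h=1$, then non-negativity on the fiber components forces $c=\pm1$. Then $C\cdot o=-2$, which is impossible. If $h\geq3$, we compute
$$C\cdot\sigma_a=\tfrac12\left(h(c-2a)^2-5\right).$$
For $h=3$ this is negative for some $a$, so there is no such curve. For $h\geq5$, any class $C$ of this form is effective by Riemann-Roch, and it is non-negative on all sections. It is negative on some $(-2)$-curve $\Gamma$, which must be a bisection. Then $C-\Gamma\in\Z f$, and comparing squares gives $C=\Gamma$. Hence
$$r_X(2\ell,n)=\sum_{h\geq5,\ c\in\Z,\ hc^2=2n-3}n_h=528\,\sigma_9(2n-3)+O(1).$$

For a series $F=\sum b_nq^n$, consider
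$$D_F(y)=\sum_{n\equiv4\ (5)}b_ne^{-2\pi ny}-\sum_{n\equiv1\ (5)}b_ne^{-2\pi ny}.$$
As $y\to0$, the transformation laws show that the values of $E_2$, $E_4$ and $E_6$ at $a/5+iy$ are independent of $a\in\{1,2,3,4\}$, up to exponentially small terms. Hence $D_\varphi(y)\to0$ for every quasi-modular form $\varphi$ for $SL_2(\Z)$, even of mixed weight. For a theta series of rank $<4$ we have $D_\Theta(y)=O(y^{-3/2})$.

On the other hand, $\sigma_9(N)/N^9=\sum_{d|N}d^{-9}$. For $N=2n-3$, the divisors prime to 5 contribute equally on average to the two progressions, while the multiples of 5 contribute only when $n\equiv4$. So $D_F(y)\gg y^{-10}$ for $F=\sum r_X(2\ell,n)q^n$, and $F$ is not of the form $\varphi-\Theta$. \qed

\end{document}
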